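\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{LARGE}
\centerline{\bf On three inequalities of Jarn\'{\i}k type}
\end{LARGE}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

We give short proofs of the three lower bounds for the individual Diophantine exponent in terms of the uniform one found by N.~Moshchevitin in 2009. Two of them come from a single Gaussian elimination, applied to the best approximations in direct and in reverse order. This argument yields both optimal inequalities of Marnat and Moshchevitin in every dimension. The third bound comes from Cramer's rule and Minkowski's theorem in the plane.
\vskip+1.0cm

{\bf 1. Jarn\'{\i}k's theorem and its refinements.}\,\,
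Let $\Theta$ be a real matrix with $n$ rows and $m$ columns. Throughout the paper, $1$ and the $mn$ entries of $\Theta$ are assumed to be linearly independent over $\mathbb{Z}$. We write $|\cdot|$ for the sup-norm, and for $t\ge 1$ we put
$$
\psi(t)=\min\{|\Theta{\bf x}+{\bf y}|:\ {\bf x}\in\mathbb{Z}^m,\ {\bf y}\in\mathbb{Z}^n,\ 0<|{\bf x}|\le t\}>0 .
$$
The {\it uniform} and the {\it individual} exponents of $\Theta$ are
$$
\alpha=\sup\{\gamma:\ \limsup_{t\to\infty}t^\gamma\psi(t)<\infty\},\qquad
\beta=\sup\{\gamma:\ \liminf_{t\to\infty}t^\gamma\psi(t)<\infty\}.
$$
Dirichlet's theorem gives $m/n\le\alpha\le\beta$. The study of better lower bounds for $\beta$ goes back to V.~Jarn\'{\i}k. We recall his result for comparison only.

\medskip
{\bf Theorem 1} (Jarn\'{\i}k \cite{J}).\,\,{\it If $m=1$ and $n\ge2$, then $\beta\ge\alpha^2/(1-\alpha)$. If $m=2$, then $\beta\ge\alpha(\alpha-1)$. If $m>2$ and $\alpha>(5m^2)^{m-1}$, then $\beta\ge\alpha^{m/(m-1)}-3\alpha$.}
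\medskip

For $m+n=3$ these bounds are optimal, by a theorem of M.~Laurent \cite{L}. In \cite{M09} N.~Moshchevitin refined them in each of the three cases with $m+n=4$. The optimal bound was later found for $(m,n)=(1,3)$ by Moshchevitin \cite{M12}, and for $(3,1)$ by W.M.~Schmidt and L.~Summerer \cite{SS}, with a short proof in \cite{M13}. The bound for $(2,2)$ was sharpened in \cite{M22}.

A.~Marnat and Moshchevitin \cite{MM} settled the cases $m=1$ and $n=1$ in all dimensions. Other proofs of their result are due to M.~Rivard-Cooke \cite{RC}, who used parametric geometry of numbers, and, for $m=1$, to N.A.V.~Nguyen, A.~Po\"els and D.~Roy \cite{NPR}. For $n=1$, J.~Schleischitz \cite{S} gave a short proof under an extra hypothesis on the best approximations.

The purpose of this note is to prove all three theorems of \cite{M09} in a simpler way.

\bigskip
{\bf 2. Results.}\,\,
Lower bounds for $\beta$ are trivial when $\beta=\infty$. So we assume that $\beta<\infty$ and put
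$$
g=\beta/\alpha\ge1 .
$$
The functions $g_1(\alpha),g_2(\alpha),g_3(\alpha)$ of \cite{M09} are the positive roots of the polynomials
\begin{align*}
F_1(x)&=(2\alpha^2-2\alpha+1)x^2+\alpha(\alpha-1)x-\alpha &&(\alpha>0),\\
F_2(x)&=\alpha x^2+(\alpha-2)x-(\alpha-1)^2 &&(\alpha\ge3),\\
F_3(x)&=\alpha x^2+(\alpha-1)x-(2\alpha^2-2\alpha+1) &&(\alpha\ge1).
\end{align*}
For instance, $g_2(\alpha)=\sqrt{\alpha+\alpha^{-2}-7/4}+\alpha^{-1}-1/2$. Each $F_i$ has a positive leading coefficient and a negative constant term. Hence $\beta\ge\alpha g_i(\alpha)$ is equivalent to $F_i(g)\ge0$.

The last assertions of the next three theorems are Theorems 2, 3 and 4 of \cite{M09}.

\medskip
{\bf Theorem 2.}\,\,{\it For $m=1$ one has
\begin{equation}\label{T2}
\alpha\left(1+\frac1g+\dots+\frac1{g^{n-1}}\right)\le1 .
\end{equation}
In particular, if $n=3$ then $\beta\ge\alpha g_1(\alpha)$.}

\medskip
{\bf Theorem 3.}\,\,{\it For $n=1$ one has
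\begin{equation}\label{T3}
\alpha\le1+g+\dots+g^{m-1}.
\end{equation}
In particular, if $m=3$ then $\beta\ge\alpha g_2(\alpha)$.}

\medskip
{\bf Theorem 4.}\,\,{\it For $m=n=2$ one has
\begin{equation}\label{T4}
\alpha(\alpha-1)\le(\beta-1)(g+1-\alpha).
\end{equation}
In particular, $\beta\ge\alpha g_3(\alpha)$.}
\medskip

The inequalities themselves are known: (\ref{T2}) and (\ref{T3}) are the optimal bounds of \cite{MM}, and (\ref{T4}) is contained in \cite{M22}. Our proofs use only linear algebra, Dirichlet's theorem and, for Theorem 4, Minkowski's convex body theorem for a square.

The closest predecessor of our proof of Theorem 2 is \cite{NPR}. The choice of indices in Lemma 1 below and the resulting product estimate correspond to Theorem 3.1 there, which comes from Nguyen's thesis. The recursion for the exponents corresponds to their Lemma 4.1. In \cite{NPR} the product estimate is derived from Schmidt's inequality for heights, by induction over two doubly indexed families of subspaces. We get it by one operation on each row of a determinant. This works equally well when the order of the vectors is reversed, so the same lemma gives Theorem 3. We need neither heights, nor the comparison of best approximations inside a plane used in \cite{M09,M12,M13,MM}. Best approximations which stay in a proper subspace require no separate case.

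In the proof of Theorem 4 we keep the determinant of four best approximations from \cite{M09,M22}; in \cite{MM} this configuration is traced back to Roy. We also keep Jarn\'{\i}k's observation that $\Delta_k\ne0$ (see \cite[Lemma 4]{M22}). The hard step of \cite{M22} is again the comparison inside a plane. It is proved there by means of spherical best approximations and a family of ellipses (Lemmas 1--3). Here the elementary inequality (\ref{cramer}) replaces both this step and the analysis of the dimension of the span of the best approximations.

\bigskip
{\bf 3. Best approximations.}\,\,
Let $d=m+n$. We work in the lattice
$$
\Lambda=\{{\bf z}=({\bf x},\boldsymbol{\xi}):\ \boldsymbol{\xi}=\Theta{\bf x}+{\bf y},\ {\bf x}\in\mathbb{Z}^m,\ {\bf y}\in\mathbb{Z}^n\}\subset\mathbb{R}^d ,
$$
whose determinant is $1$. The step function $\psi$ decreases to zero. Let $M_1=1$, let $M_2<M_3<\dots$ be the points where $\psi$ jumps, and put $\zeta_\nu=\psi(M_\nu)$. Choose {\it best approximations} ${\bf z}_\nu=({\bf x}_\nu,\boldsymbol{\xi}_\nu)\in\Lambda$ with
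$$
|{\bf x}_\nu|=M_\nu,\qquad|\boldsymbol{\xi}_\nu|=\zeta_\nu .
$$
No two of them are proportional, because $M_\nu$ increases and $\zeta_\nu$ decreases.

Take any $a,b$ with $0<a<\alpha$ and $b>\beta$. Then $t^a\psi(t)\to0$ and $t^b\psi(t)\to\infty$. Since $\psi(t)=\zeta_\nu$ for $M_\nu\le t<M_{\nu+1}$, we have
\begin{equation}\label{small}
\zeta_\nu M_{\nu+1}^a\to0 .
\end{equation}
Also $M_\nu^{-b}\le\zeta_\nu\le M_{\nu+1}^{-a}$ for all large $\nu$, and therefore
\begin{equation}\label{gaps}
M_{\nu+1}^{a/b}\le M_\nu,\qquad\zeta_\nu^{b/a}\le\zeta_{\nu+1}.
\end{equation}

The subspaces ${\rm span}\,\{{\bf z}_\nu:\nu\ge N\}$ decrease with $N$. So for large $N$ they all coincide with one subspace $R$, of dimension $r\ge2$. Thus there are finite blocks of consecutive best approximations which span $R$ and begin arbitrarily late. Note that $\Lambda\cap R$ is a lattice of rank $r$, and that
\begin{equation}\label{full}
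R\supset\mathbb{R}^m\times\{{\bf 0}\}\quad\Longrightarrow\quad R=\mathbb{R}^d .
\end{equation}
Indeed, $R$ is defined by equations ${\bf c}\cdot{\bf x}+{\bf h}\cdot(\boldsymbol{\xi}-\Theta{\bf x})=0$ with integer vectors ${\bf c},{\bf h}$. If such an equation holds on $\mathbb{R}^m\times\{{\bf 0}\}$, then ${\bf c}=\Theta^{\top}{\bf h}$. By the assumption on $\Theta$, both ${\bf h}$ and ${\bf c}$ vanish.

\bigskip
{\bf 4. Proof of Theorem 2.}\,\,
We begin with a statement from linear algebra. The numbers $A_k$ in it may be greater or less than $1$.

\medskip
{\bf Lemma 1.}\,\,{\it Let the vectors ${\bf w}_k=(u_k,{\bf v}_k)\in\mathbb{R}\times\mathbb{R}^{d-1}$, $1\le k\le N$, span a subspace $W$ of dimension $r\ge2$. Let $p,\rho,\varepsilon$ be positive, with
\begin{equation}\label{sum}
p(1+\rho+\dots+\rho^{r-2})=1 .
\end{equation}
Assume that $A_k=|u_k|>0$ and $B_k=|{\bf v}_k|$ satisfy
\begin{equation}\label{hyp}
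A_{k+1}^\rho\le A_k\le A_{k+1},\qquad B_{k+1}\le B_k\le\varepsilon A_{k+1}^{-p}\qquad(1\le k<N).
\end{equation}
Then some $r$ of these vectors are linearly independent and span a parallelepiped of volume at most $C\varepsilon^{r-1}$, where $C$ depends only on $d$ and $W$.}

\medskip
{\bf Proof of Lemma 1.}\,\,
Let $0=k_0<k_1<\dots<k_{r-1}$ be the indices $k$ for which ${\bf w}_{k+1}\notin{\rm span}\,({\bf w}_1,\dots,{\bf w}_k)$. The vectors ${\bf w}_{k_j+1}$, $0\le j<r$, form a basis of $W$. Let $V$ be the volume of their parallelepiped.

Take $j\ge1$ and write $k=k_j$. The vector ${\bf w}_k$ is a linear combination of the basis vectors which precede ${\bf w}_{k+1}$. So $V$ does not change if, for each $j\ge 1$, we replace ${\bf w}_{k+1}$ by
$$
{\bf e}_j={\bf w}_{k+1}-\frac{u_{k+1}}{u_k}\,{\bf w}_k .
$$
The first coordinate of ${\bf e}_j$ is zero, and
$$
|{\bf e}_j|\le B_{k+1}+\frac{A_{k+1}}{A_k}B_k\le2\varepsilon\,\frac{A_{k+1}^{1-p}}{A_k}.
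$$
Put $s_0=0$ and $s_j=p+\rho s_{j-1}$. By (\ref{sum}) we have $0=s_0<s_1<\dots<s_{r-1}=1$. Put $D_j=A_{k_j+1}^{1-s_j}$, so that $D_0=A_1$ and $D_{r-1}=1$. From $A_{k+1}^\rho\le A_k$ and $A_k\ge A_{k_{j-1}+1}$ we get
$$
\frac{A_{k+1}^{1-p}}{A_k}=D_j\,\frac{A_{k+1}^{\rho s_{j-1}}}{A_k}\le\frac{D_j}{A_k^{1-s_{j-1}}}\le\frac{D_j}{D_{j-1}}.
$$
The vectors ${\bf e}_j$ span the hyperplane $W\cap\{u=0\}$ of $W$. The distance from ${\bf w}_1$ to this hyperplane is $A_1$ times a constant depending only on $W$. Hence
$$
V\ll_{d,W}A_1\prod_{j=1}^{r-1}|{\bf e}_j|\le(2\varepsilon)^{r-1}D_0\prod_{j=1}^{r-1}\frac{D_j}{D_{j-1}}=(2\varepsilon)^{r-1}.\qquad\Box
$$

Now let $m=1$. The points ${\bf z}_\nu/x_\nu$ tend to $(1,{\bf 0})$, so $r=n+1$ by (\ref{full}).

Suppose that (\ref{T2}) is false, and put
$$
p=a,\qquad\rho=a/b .
$$
The left side of (\ref{sum}) exceeds $1$ at $(a,b)=(\alpha,\beta)$, and so it does at $(\alpha,b)$ for some $b>\beta$. It tends to $0$ as $a\to0$. Hence (\ref{sum}) holds for this $b$ and some $a\in(0,\alpha)$.

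Apply Lemma 1 to a block of best approximations which spans $R$. The numbers $A_k$ are the $M_\nu$, and the numbers $B_k$ are the $\zeta_\nu$. By (\ref{small}) and (\ref{gaps}), conditions (\ref{hyp}) hold with any prescribed $\varepsilon$ if the block begins late enough. So $r$ independent points of $\Lambda\cap R$ can span an arbitrarily small volume. This is impossible, since such a volume is at least the determinant of $\Lambda\cap R$. Thus (\ref{T2}) is proved.

For $n=3$ it shows that $\alpha<1$ and
$$
F_1(g)=(1-\alpha)\bigl((1-\alpha)g^2-\alpha g-\alpha\bigr)+\alpha^2(g^2-1)\ge0.\qquad\Box
$$

\bigskip
{\bf 5. Proof of Theorem 3.}\,\,
Let $n=1$ and suppose that (\ref{T3}) is false. This time put
$$
p=1/a,\qquad\rho=b/a .
$$
Since $r\le m+1$, the left side of (\ref{sum}) is less than $1$ at $(a,b)=(\alpha,\beta)$, and so it is at $(\alpha,b)$ for some $b>\beta$. It tends to infinity as $a\to0$. Hence (\ref{sum}) holds for this $b$ and some $a\in(0,\alpha)$.

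Take a block of best approximations which spans $R$. Write its vectors as $(\xi_\nu,{\bf x}_\nu)$ and list them {\it in reverse order}. Now the $A_k$ are the $\zeta_\nu$, the $B_k$ are the $M_\nu$, and (\ref{hyp}) reads
$$
\zeta_\nu^{b/a}\le\zeta_{\nu+1}\le\zeta_\nu,\qquad M_\nu\le M_{\nu+1}\le\varepsilon\zeta_\nu^{-1/a}.
$$
By (\ref{small}) and (\ref{gaps}), this holds with any prescribed $\varepsilon$ if the block begins late enough. Lemma 1 again gives $r$ independent points of $\Lambda\cap R$ which span an arbitrarily small volume. This contradiction proves (\ref{T3}).

For $m=3$ we have $\alpha\ge3$, and (\ref{T3}) gives
$$
F_2(g)=(\alpha-1)(g^2+g+1-\alpha)+g(g-1)\ge0.\qquad\Box
$$

\bigskip
{\bf 6. Proof of Theorem 4.}\,\,
Let $m=n=2$. For $\alpha=1$ inequality (\ref{T4}) is obvious. So let $\alpha>1$, and fix $a\in(1,\alpha)$ and $b>\beta$. The constants in $\ll$ will depend only on $\Theta,a,b$. Put
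$$
\pi_k={\rm span}\,({\bf z}_{k-1},{\bf z}_k),\qquad\Delta_k=|\det({\bf x}_{k-1},{\bf x}_k)|,\qquad P_k=\zeta_{k-1}M_k .
$$
By (\ref{small}) we have $P_k\ll M_k^{1-a}\to0$.

\medskip
{\bf Lemma 2.}\,\,{\it For large $k$ one has $\Delta_k\ge1$, and every point $({\bf x},\boldsymbol{\xi})\in\pi_k$ satisfies}
\begin{equation}\label{cramer}
\Delta_k|\boldsymbol{\xi}|\le4P_k|{\bf x}| .
\end{equation}

{\bf Proof of Lemma 2.}\,\,
If $\Delta_k=0$, then ${\bf x}_{k-1}=s{\bf e}$ and ${\bf x}_k=t{\bf e}$, where ${\bf e}\in\mathbb{Z}^2$ and $s,t$ are integers with $0<|s|,|t|\le M_k$. The non-zero point $t{\bf z}_{k-1}-s{\bf z}_k\in\Lambda$ then has the form $({\bf 0},{\bf y})$ with ${\bf y}\in\mathbb{Z}^2$. So $1\le|{\bf y}|\le2P_k$, which is false for large $k$. Inequality (\ref{cramer}) follows from Cramer's rule:
$$
\det({\bf x}_{k-1},{\bf x}_k)\,\boldsymbol{\xi}=\det({\bf x},{\bf x}_k)\,\boldsymbol{\xi}_{k-1}+\det({\bf x}_{k-1},{\bf x})\,\boldsymbol{\xi}_k.\qquad\Box
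$$

By Lemma 2, for large $k$ the plane $\pi_k\subset R$ is the graph of a linear map ${\bf x}\mapsto\boldsymbol{\xi}$ of norm at most $4P_k$. Letting $k\to\infty$, we see that $R\supset\mathbb{R}^2\times\{{\bf 0}\}$. So $R=\mathbb{R}^4$ by (\ref{full}).

Take an arbitrarily late block ${\bf z}_{\nu-1},\dots,{\bf z}_{k+1}$ which spans $\mathbb{R}^4$ and is minimal under inclusion. It has at least four vectors, so $\nu<k$. If we delete its first or its last vector, the remaining ones span a hyperplane. These two hyperplanes are different, and both contain ${\bf z}_\nu,\dots,{\bf z}_k$. Hence ${\bf z}_\nu,\dots,{\bf z}_k$ lie in $\pi_k$, and ${\bf z}_{\nu-1},{\bf z}_{k-1},{\bf z}_k,{\bf z}_{k+1}$ are linearly independent. Their determinant is a non-zero integer, so
$$
1\le24\,\zeta_{\nu-1}\zeta_{k-1}M_kM_{k+1}.
$$
By (\ref{small}) and (\ref{gaps}) this gives
\begin{equation}\label{first}
M_\nu^a\ll M_k^{c},\qquad\text{where}\quad c=b/a+1-a .
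\end{equation}
Since $\nu$ can be arbitrarily large, $c>0$.

The projection of $\Lambda\cap\pi_k$ to the ${\bf x}$-plane is a sublattice of $\mathbb{Z}^2$. It contains ${\bf x}_\nu$, and its determinant is at most $\Delta_k$. Let ${\bf x}$ be its shortest non-zero vector, and let $({\bf x},\boldsymbol{\xi})$ be the corresponding point of $\Lambda\cap\pi_k$. Then $|{\bf x}|\le M_\nu$, and $|{\bf x}|^2\le\Delta_k$ by Minkowski's theorem. Also $|\boldsymbol{\xi}|\ge\psi(|{\bf x}|)\gg|{\bf x}|^{-b}$. So (\ref{cramer}) yields
\begin{equation}\label{second}
M_\nu^{1-b}\le|{\bf x}|^{1-b}\ll|{\bf x}|\,|\boldsymbol{\xi}|\le4P_k\ll M_k^{1-a}.
\end{equation}
From (\ref{first}) and (\ref{second}) we obtain
$$
M_\nu^{a(a-1)}\ll M_k^{c(a-1)}\ll M_\nu^{c(b-1)}
$$
for arbitrarily large $\nu$. Hence $a(a-1)\le c(b-1)$. Letting $a\to\alpha$ and $b\to\beta$, we get (\ref{T4}). Finally,
$$
F_3(g)=\bigl((\alpha g-1)(g+1-\alpha)-\alpha(\alpha-1)\bigr)+\alpha^2(g-1)\ge0.\qquad\Box
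$$

{\bf Remark.}\,\,
For $\alpha>2$ the bound of \cite{M22} is stronger than (\ref{T4}), and it too follows from (\ref{cramer}). The points ${\bf z}_{\nu-1},{\bf z}_{k-1},{\bf z}_k\in\Lambda$ are independent, so one of their $3\times3$ minors is $\gg1$ in absolute value. Expanding this minor and applying (\ref{cramer}) to ${\bf z}_\nu$, we find
$$
1\ll\zeta_{\nu-1}\Delta_k+M_\nu P_k\ll\frac{\zeta_{\nu-1}}{\zeta_\nu}M_\nu P_k\ll M_\nu^{b+1-a}M_k^{1-a}.
$$
This may be used in place of (\ref{second}). Therefore
$$
\alpha(\alpha-1)\le\bigl(\beta-\max(1,\alpha-1)\bigr)(g+1-\alpha).
$$
Equality here is the equation which characterizes the bound in \cite[Section 2]{M22}.\footnote{For $1<\alpha\le2$ the closed formula printed in the arXiv version of \cite{M22} does not satisfy that equation. Our comparisons refer to the equation.}

\begin{thebibliography}{99}

\bibitem{J} V.~Jarn\'{\i}k,\,\,
Contribution to the theory of homogeneous linear Diophantine approximations (in Russian). //
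Czechoslovak Math. J. 4 (79) (1954), 330--353.

\bibitem{L} M.~Laurent,\,\,
Exponents of Diophantine approximation in dimension two. //
Canad. J. Math. 61:1 (2009), 165--189.

\bibitem{MM} A.~Marnat, N.G.~Moshchevitin,\,\,
An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation. //
Mathematika 66 (2020); arXiv:1802.03081.

\bibitem{M09} N.G.~Moshchevitin,\,\,
Contribution to Vojt\v{e}ch Jarn\'{\i}k. //
arXiv:0912.2442 (2009).

\bibitem{M12} N.G.~Moshchevitin,\,\,
Exponents for three-dimensional simultaneous Diophantine approximations. //
Czechoslovak Math. J. 62 (137) (2012), 127--137.

\bibitem{M22} N.G.~Moshchevitin,\,\,
Diophantine exponents for systems of linear forms in two variables. //
arXiv:1209.1697 (2012).

\bibitem{M13} N.G.~Moshchevitin,\,\,
\"Uber eine Ungleichung von Schmidt und Summerer f\"ur diophantische Exponenten von Linearenformen in drei Variablen. //
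arXiv:1312.1841 (2013).

\bibitem{NPR} N.A.V.~Nguyen, A.~Po\"els, D.~Roy,\,\,
A transference principle for simultaneous rational approximation. //
J. Th\'eor. Nombres Bordeaux 32 (2020); arXiv:1908.11777.

\bibitem{RC} M.~Rivard-Cooke,\,\,
Parametric geometry of numbers and exponents of Diophantine approximation. //
PhD thesis, University of Ottawa (2019).

\bibitem{S} J.~Schleischitz,\,\,
Applications of Siegel's Lemma to a system of linear forms and its minimal points. //
arXiv:1904.06121 (2019).

\bibitem{SS} W.M.~Schmidt, L.~Summerer,\,\,
Simultaneous approximation to three numbers. //
Moscow J. Comb. Number Theory 3:1 (2013), 84--107.

\end{thebibliography}
\end{document}
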